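\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Oblv}{Oblv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sK}{{\mathscr K}}
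\newcommand{\sO}{{\mathscr O}}

\newcommand{\one}{\mathbf{1}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\hg}{\widehat{\fg}}
\newcommand{\KM}{\hg_{\crit}\text{\textendash}\mathrm{mod}}
\newcommand{\KMreg}{\KM_{\mathrm{reg}}}
\newcommand{\Opreg}{\mathrm{Op}_{\check{G}}^{\mathrm{reg}}}
\newcommand{\DGr}{D_{\crit}(\Gr_G)}
\newcommand{\DHecke}{D^{\mathrm{Hecke}_{\fz}}_{\crit}(\Gr_G)}
\newcommand{\GH}{\Gamma^{\mathrm{Hecke}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of affine Beilinson-Bernstein localization at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Raskin-Yang theorem, conjectured by Frenkel and
Gaitsgory, that regular Kac-Moody representations at critical level are Hecke
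eigensheaves on the affine Grassmannian. Categorical Moy-Prasad theory is
replaced by a single argument about vectors in ordinary modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Frenkel and Gaitsgory conjectured in \cite{FG2} that the global sections functor
\[
\GH:\DHecke\rightarrow\KMreg
\]
is a t-exact equivalence. Raskin \cite{Ras} proved this in rank $1$, and Raskin
and Yang \cite{RY} proved it in general. The purpose of this paper is to give a
simpler proof of the theorem of \cite{RY}, for the same DG categories and for
every split reductive group in characteristic $0$.

Like \cite{RY}, we start from three theorems of Frenkel and Gaitsgory: exactness
of global sections on $\Gr_G$ \cite{FG1}, full faithfulness of $\GH$ \cite{FG2},
and the Iwahori equivariant case of the conjecture \cite{FGi0}. We use no result
of \cite{RY}, nor of the paper \cite{Yang} on which it is built.

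\subsection{Methods}

The proof in \cite{RY} consists of three statements, concerning generation,
exactness, and boundedness. The first comes from the depth filtration on
categories with a $G((t))$-action. Each of the other two needs a further
induction on depth that keeps track of t-structures. We induct on depth only
once, and inside an abelian category, to prove the following.
\begin{itemize}
\item[$(*)$] Every nonzero module with regular central character receives a
nonzero map from the global sections of a D-module on $\Gr_G$.
\end{itemize}
Both t-exactness and essential surjectivity then follow formally.

Call a regular module \emph{invisible} if it receives no such map. We would like
to argue as Moy and Prasad do for $p$-adic groups \cite{MP}: take a vector of
minimal depth in an invisible module, arrange that it is an eigenvector for the
next step of the filtration, and use the central character to lower its depth.
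The obstacle is that a Lie algebra acting on an infinite-dimensional space need
not have an eigenvector, even after extending scalars.

We get around this by changing the module. The universal invisible module with a
vector of given depth is a \emph{bimodule}, so it can be localized along its
right action. In positive depth, this creates an eigenvector over a residue
field. In depth zero, the same construction with a Goldie quotient ring, combined
with Duflo's theorem on primitive ideals, creates a highest weight vector for the
generic Borel subalgebra. That contradicts \cite{FGi0}.

Thus we do not need depth filtrations on categories, Fourier transforms,
stratifications by nilpotent orbits, Cousin complexes, or the compatibility of
t-structures with group actions. Whether $G((t))$ acts on $\KMreg$, which is a
source of difficulty in \cite{Ras} and \cite{RY}, plays no role.

Let us say where the other ideas come from. Frenkel and Gaitsgory single out
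$(*)$ in Section 3 of \cite{FGi0} as the missing step in the abelian form of
their conjecture. Our deduction of the theorem from $(*)$ is a DG version of
their argument, including the device of working with finitely many coordinates on
the space of opers. The plan of reducing to \cite{FGi0} through Moy-Prasad
filtrations is that of \cite{Yang} and \cite{RY}. Lemma \ref{lowerdepth} is a
form of the basic lemma of \cite{MP}, and Lemma \ref{sugawara} is a variant of
computations in \cite{CK} and \cite{Yang}. Generic Borel subalgebras are used in
a related way in \cite{BB}. What is new here is the proof of $(*)$ by
localization of bimodules.

\subsection{Notation and Background}

Let $G$ be a split reductive group over a field $k$ of characteristic $0$, with
Borel subgroup $B$, split maximal torus $T\subseteq B$, Weyl group $W$, and
Langlands dual group $\check{G}$. Fraktur letters denote Lie algebras, and
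$\check{\rho}$ is half the sum of the positive coroots. We write
$I\subseteq G[[t]]$ for the Iwahori subgroup attached to $B$ and $I_0$ for its
prounipotent radical.

Let $\kappa$ be $-\frac{1}{2}$ times the Killing form, and let
$\hg=\hg_{\crit}=\fg((t))\oplus k\one$ have bracket
\[
[at^i,bt^j]=[a,b]t^{i+j}+i\,\delta_{i+j,0}\,\kappa(a,b)\one.
\]
Unless another ring is named, a \emph{module} is a $\hg$-module in the ordinary,
underived sense, on which $\one$ acts as the identity and in which each vector is
killed by some $t^n\fg[[t]]$.

The letter $K$ always stands for a field extension of $k$, and a subscript $K$
denotes extension of scalars, completed in the $t$-adic topology. A module is
\emph{$K$-linear} if $K$ acts on it by endomorphisms. It is then a module over
$\hg_K$. An element $g\in G(K((t)))$ acts on $\hg_K$ by
\[
\Ad_g(\xi)=g\xi g^{-1}+\on{Res}\kappa(g^{-1}dg,\xi)\,\one,
\qquad \xi\in\fg((t))_K.
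\]
For a $K$-linear module $M$, the \emph{twist} $M^g$ is the same vector space with
$\xi$ acting as $\Ad_g(\xi)$.

DG categories are presentable, and t-structures are indexed cohomologically.

\section{Moy-Prasad Preliminaries}

\subsection{Moy-Prasad subalgebras}\label{ss:mp}

Let $\fa\subseteq X_*(T)\otimes\mathbb{R}$ be the span of the coroots, and write
$\fg_{\alpha}$ for the weight spaces of $\fg$, including $\fg_0=\ft$. Given
$x\in\fa$, we assign to $\fg_{\alpha}t^i$ the \emph{$x$-degree}
$\langle\alpha,x\rangle+i$, and to $\one$ the $x$-degree $0$. Degrees add under
the bracket of $\hg$.

For $r\geq 0$, let $\fg_{x,r}$, $\fk_{x,r}$, and $\fk_{x,r+}$ be the closed spans
in $\hg$ of the $\fg_{\alpha}t^i$ of $x$-degree $=r$, $\geq r$, and $>r$,
respectively. Since $\fg$ has finitely many weights,
\begin{equation}\label{semicontinuity}
\fk_{x,r+}\subseteq\fk_{y,s+}\quad\text{for all $(y,s)$ sufficiently close to $(x,r)$.}
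\end{equation}

The $\fk_{x,r+}$-invariant vectors in any module carry an action of the algebra
\[
U_{x,r}=U\big((\fk_{x,r}\oplus k\one)/\fk_{x,r+}\big)/(\one-1).
\]
For $r>0$, this is the polynomial algebra $\Sym(\fg_{x,r})$.

For $r=0$, the space $\fl_x=\fg_{x,0}$ is the Lie algebra of a connected
reductive subgroup $L_x\subseteq G((t))$ with maximal torus $T$. The central
extension $\fl_x\oplus k\one$ splits, because its cocycle vanishes on $\ft$ and
hence on the center of $\fl_x$. We fix a splitting and use it to let $\fl_x$ act
on modules, so that $U_{x,0}=U(\fl_x)$. On root spaces, the splitting is
necessarily the obvious inclusion. Being connected, $L_x$ commutes with the
splitting and preserves $x$-degrees in $\hg$.

Let $A\subseteq\fa$ be the closed fundamental alcove, given by
$0\leq\langle\alpha,x\rangle\leq 1$ for all positive roots $\alpha$. It is
compact. We will use three standard facts.
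\begin{enumerate}
\item[(a)] For each $y\in\fa$, there are $x\in A$ and $g\in G(k((t)))$ with
$\Ad_g(\fk_{x,s+})=\fk_{y,s+}$ for all $s\geq 0$. Indeed, take
$g=t^{\lambda}\dot{w}$ to represent a suitable element of the affine Weyl group.
The residue term in $\Ad_g(\xi)$ depends only on the component of $\xi$ in
$\ft t^0$, so it vanishes here.
\item[(b)] For $x\in A$ and $r>0$, any $g\in I(K)$ preserves $(\fk_{x,r})_K$ and
$(\fk_{x,r+})_K$, and acts on them with no residue term. Indeed,
$\Lie(I)\subseteq\fk_{x,0}$ and $\fk_{x,r}\subseteq\fg[[t]]$.
\item[(c)] For $x\in A$, we have $\Lie(I_0)=\fn_x\oplus\fk_{x,0+}$, where $\fn_x$
is the Lie algebra of a maximal unipotent subgroup of $L_x$.
\end{enumerate}

\subsection{Nilpotent characters}

Fix $x\in A$, $r>0$, and a $k$-linear map $\chi:\fg_{x,r}\rightarrow K$. We also
write $\chi$ for the resulting $K$-linear functional on $(\fk_{x,r})_K$ that
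vanishes on $(\fk_{x,r+})_K$.

Put $F=K((t))$. Define an $F$-linear functional $X_{\chi}$ on $\fg\otimes F$ by
setting, for $a\in\fg_{\alpha}$,
\[
X_{\chi}(a)=
\begin{cases}
\chi(at^j)\,t^{-j} & \text{if $j=r-\langle\alpha,x\rangle$ is an integer,}\\
0 & \text{otherwise.}
\end{cases}
\]
For $\xi\in(\fk_{x,r})_K$, the constant term of $X_{\chi}(\xi)$ is $\chi(\xi)$.
We say that $\chi$ is \emph{nilpotent} if $p(X_{\chi})=0$ for all $d>0$ and all
$p\in\Sym^d(\fg)^G$.

\begin{lemma}\label{lowerdepth}
If $\chi$ is nilpotent, then there are $g\in I(K)$, $y\in\fa$, and $0\leq s<r$
such that
\[
\Ad_g(\fk_{y,s+})\subseteq\ker\big(\chi:(\fk_{x,r})_K\rightarrow K\big).
\]
\end{lemma}

\begin{proof}
A nondegenerate invariant form identifies $X_{\chi}$ with a nilpotent element of
$\fg\otimes F$. As $G$ is split and $F$ has characteristic $0$, this element is
$G(F)$-conjugate into $[\fb,\fb]\otimes F$. Thus $X_{\chi}$ vanishes on a
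$G(F)$-conjugate of $\fb\otimes F$. The Iwasawa and Bruhat decompositions give
$G(F)=\bigcup_{w\in W}I(K)\dot{w}B(F)$. So there are $g\in I(K)$ and $w\in W$
such that $X_{\chi}$ vanishes on $g(\fb'\otimes F)g^{-1}$, where
\[
\fb'=\bigoplus_{\langle\alpha,w\check{\rho}\rangle\geq 0}\fg_{\alpha}.
\]

Take $y=x+\epsilon w\check{\rho}$ with $\epsilon>0$ small. Comparing degrees gives
\[
\fk_{y,r}=\fk_{x,r+}\oplus\big(\fg_{x,r}\cap\fb'((t))\big).
\]
By fact (b), $\Ad_g$ sends the first summand into $(\fk_{x,r+})_K$ and the second
into $(\fk_{x,r})_K\cap\ker X_{\chi}$. Both of these lie in $\ker\chi$. Finally,
the $y$-degrees form a discrete set, so $\fk_{y,r}=\fk_{y,s+}$ for $s$ slightly
less than $r$.
\end{proof}

\subsection{Prime ideals for reductive Lie algebras}

In this subsection $k$ is algebraically closed. Let $H$ be a connected reductive
group, and let $\fn_H\subseteq\fh$ be the Lie algebra of a maximal unipotent
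subgroup. Let $P\subseteq U(\fh)$ be a prime two-sided ideal and put
$R=U(\fh)/P$. We recall two classical theorems.
\begin{itemize}
\item (Goldie; see \cite{MR}, Chapter 2.) The prime Noetherian ring $R$ has a
two-sided ring of fractions $\on{Frac}(R)$. It is simple Artinian, and it is flat
over $R$ on both sides.
\item (Duflo \cite{Du}; see \cite{BG} for general $k$.) Every primitive ideal of
$U(\fh)$ is the annihilator of a simple highest weight module. Since $P$ is an
intersection of primitive ideals (\cite{Dix}, 3.1.15), it is an intersection of
such annihilators.
\end{itemize}

The next lemma provides a substitute for the residue field of a prime ideal in a
commutative ring.

\begin{lemma}\label{genericborel}
Let $K=k(H)$ and let $g\in H(K)$ be the generic point. There is a left
$R\otimes K$-module $V$ that is flat over $R$ and contains a nonzero vector
killed by $\Ad_g(\fn_H)$.
\end{lemma}

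\begin{proof}
Let $V_0=R/R\fn_H$, with generator $v_0$. Every highest weight module killed by
$P$ is a quotient of $V_0$. By Duflo's theorem, $V_0$ is therefore a faithful
$R$-module.

As $H$ is connected, a left ideal of $U(\fh)$ is two-sided exactly when it is
$H$-stable. In particular, $H$ acts on $R$. Let $V_1$ be $V_0\otimes K$, with
$u\in R\otimes K$ acting as $\Ad_g^{-1}(u)$. The vector $v_1=v_0\otimes 1$ is
killed by $\Ad_g(\fn_H)$. Its annihilator in $R$ is
\[
J=\{u\in R\mid \Ad_h^{-1}(u)v_0=0\text{ for all }h\in H(k)\}.
\]
This is an $H$-stable left ideal, so it is two-sided. It kills $v_0$ and hence
all of $V_0$, so $J=0$. In other words, $u\mapsto uv_1$ embeds $R$ in $V_1$.

Set $V=\on{Frac}(R)\otimes_R V_1$. By flatness, $\on{Frac}(R)$ embeds in $V$, so
$1\otimes v_1\neq 0$. This vector is still killed by $\Ad_g(\fn_H)$. Like every
module over a simple Artinian ring, $V$ is projective over $\on{Frac}(R)$, and so
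it is flat over $R$.
\end{proof}

\section{Kac-Moody categories}

We work with the categories and functors constructed in Sections 6 and 7 of
\cite{Ras}, which are also those of \cite{RY}. Below we list the properties that
we use.

\subsection{The category $\KMreg$}\label{ss:kmreg}

Let $\fZ$ be the center of the completed enveloping algebra of $\hg$, and let
$\fz$ be the quotient through which it acts on the vacuum module
$\mathbb{V}_{\crit}$. By the Feigin-Frenkel theorem \cite{FF}, $\fz$ is a
polynomial algebra in countably many variables, and $\Spec\fz$ is the scheme
$\Opreg$ of opers on the formal disc. The loop group acts trivially on $\fZ$
(\cite{BD}, Theorem 3.7.7). A module is \emph{regular} if $\fZ$ acts on it
through $\fz$.

The DG category $\KMreg$ is the renormalized derived category of regular modules.
By Section 6 of \cite{Ras}, in particular Lemma 6.9.3 there, it has the following
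properties.
\begin{itemize}
\item It has a t-structure whose heart is the abelian category of regular
modules. This t-structure is compatible with filtered colimits and right
complete. Thus a nonzero eventually coconnective object has a lowest nonzero
cohomology module.
\item It is compactly generated, and its compact objects are eventually
coconnective.
\end{itemize}

\subsection{The functor $\GH$}

Let $\DGr$ be the DG category of critically twisted D-modules on the affine
Grassmannian. It is a $\Rep(\check{G})$-module category by geometric Satake. The
fiber of the universal oper at the origin defines an affine morphism
$\pi:\Opreg\rightarrow\mathbb{B}\check{G}$, and one sets
\[
\DHecke=\DGr\underset{\Rep(\check{G})}{\otimes}\QCoh(\Opreg).
\]
The adjoint pair $(\pi^*,\pi_*)$ induces a pair of continuous adjoint functors
\[
\ind:\DGr\rightleftarrows\DHecke:\Oblv.
\]
By definition, $\DHecke^{\leq 0}$ is generated under colimits and extensions by
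$\ind(\DGr^{\leq 0})$. Equivalently, $\sF$ is coconnective if and only if
$\Oblv(\sF)$ is.

The functor $\GH:\DHecke\rightarrow\KMreg$ is defined by ind-extension from
compact objects, so it is continuous and preserves compactness. The same is then
true of
\[
\Gamma=\GH\circ\ind:\DGr\rightarrow\KMreg.
\]

\begin{theorem}[\cite{FG1} Theorem 1.2, \cite{Ras} Corollary 7.15.2 and Appendix A]
\label{gammaexact}
The functor $\Gamma$ is t-exact. On hearts, it is the usual functor of global
sections.
\end{theorem}

\begin{theorem}[\cite{FG2} Theorem 8.7.1, \cite{Ras} Theorem 7.16.1]
\label{fullyfaithful}
The functor $\GH$ is fully faithful.
\end{theorem}

From now on, \emph{D-module} means an object of $\DGr^{\heartsuit}$.

\subsection{Localization theorem}

\begin{theorem}[Raskin-Yang]\label{main}
$\GH:\DHecke\rightarrow\KMreg$ is an equivalence of DG categories, and it is
t-exact.
\end{theorem}

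We deduce this from two lemmas, which are proved in Sections \ref{s:generation}
and \ref{s:boundedness}. The first is the statement $(*)$. The second is formal.

\begin{lemma}\label{generation}
For every nonzero regular module $M$, there is a D-module $\sG$ with
$\Hom(\Gamma(\sG),M)\neq 0$.
\end{lemma}

\begin{lemma}\label{boundedness}
Every $\sF\in\DHecke^{\geq 0}$ is a filtered colimit of objects
$\sF_n\in\DHecke^{\geq 0}$ such that each $\GH(\sF_n)$ is eventually
coconnective.
\end{lemma}

Note that the bound in Lemma \ref{boundedness} is allowed to depend on $n$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M\in\KMreg$ is nonzero and eventually coconnective, with lowest
cohomology in degree $j$. By Theorem \ref{gammaexact} and Lemma \ref{generation},
there is a D-module $\sG$ with
\begin{equation}\label{detect}
\pi_0\Hom\big(\GH(\ind\sG)[-j],M\big)=\Hom\big(\Gamma(\sG),H^j(M)\big)\neq 0.
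\end{equation}

We first prove t-exactness. The functor $\GH$ is right t-exact because $\Gamma$
is. For left t-exactness, let $\sF$ be coconnective. By Lemma \ref{boundedness},
we may assume that $M=\GH(\sF)$ is eventually coconnective. If $M\neq 0$, then
\eqref{detect} and full faithfulness give a nonzero map
$\ind(\sG)[-j]\rightarrow\sF$. As $\ind(\sG)$ is connective, this forces
$j\geq 0$. So $M$ is coconnective.

Now we prove essential surjectivity. Let $\Delta$ be the right adjoint of $\GH$.
It is left t-exact. For a compact object $C\in\KMreg$, let $M$ be the cone of the
counit $\GH\Delta(C)\rightarrow C$. Then $M$ is eventually coconnective, because
$C$ is and both functors are left t-exact. By full faithfulness, $\Delta(M)=0$.
This is incompatible with \eqref{detect}, so $M=0$. Thus the essential image of
$\GH$ contains the compact objects. It is closed under colimits, so it is all of
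$\KMreg$.
\end{proof}

\section{Invariant vectors}

The proof of Lemma \ref{generation} uses two facts about vectors in regular
modules, one in depth zero and one in positive depth.

\subsection{$I_0$-invariants}

We need only the following part of the Iwahori equivariant localization theorem.

\begin{theorem}[\cite{FGi0} Theorem 1.7, \cite{Ras} Theorem 8.2.1]\label{iwahori}
Every $I_0$-integrable regular module is isomorphic to $H^0\GH(\sF)$ for some
$\sF\in\DHecke^{\heartsuit}$.
\end{theorem}

\begin{corollary}\label{i0vector}
Let $M$ be a regular module containing a nonzero vector killed by $\Lie(I_0)$.
Then $\Hom(\Gamma(\sG),M)\neq 0$ for some D-module $\sG$.
\end{corollary}

\begin{proof}
The vector generates an $I_0$-integrable submodule. So there is a nonzero map
$\GH(\sF)\rightarrow M$ with $\sF$ connective. The objects $\sF$ for which the
space of maps $\GH(\sF)\rightarrow M$ is contractible are closed under colimits
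and extensions. Hence this space is not contractible for some $\sF=\ind(\sG')$
with $\sG'\in\DGr^{\leq 0}$. For such $\sF$, it is the discrete space
$\Hom(\Gamma(H^0\sG'),M)$, by Theorem \ref{gammaexact}.
\end{proof}

\subsection{$\fk_{x,r}$-eigenvectors}

We recall the Segal-Sugawara operators (\cite{FF}; see \cite{Fr}, Chapters 3
and 4). Let $p\in\Sym^d(\fg)^G$ with $d>0$. There is a $\fg[[t]]$-invariant
vector $S\in\mathbb{V}_{\crit}$, homogeneous of degree $-d$ in $t$, whose PBW
symbol is $p$ written in the variables $at^{-1}$. The coefficients of its field
$\sum_n S_nz^{-n-d}$ lie in $\fZ$. For $n>0$, the element $S_n$ kills the vacuum
vector. So it kills $\mathbb{V}_{\crit}$, and therefore every regular module.

Expanding normally ordered products writes $S_n$ as an infinite linear
combination of monomials
\[
(a_1t^{j_1})\cdots(a_et^{j_e}),\qquad 1\leq e\leq d,\quad j_1+\cdots+j_e=n,
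\]
where the $a_i$ are weight vectors whose weights sum to zero. Only finitely many
of these act nontrivially on any given vector. Up to the order of their factors,
the terms with $e=d$ form the coefficient of $z^{-n}$ in the series obtained from
$p$ by substituting $\sum_j(at^j)z^{-j}$ for each $a\in\fg$.

\begin{lemma}\label{sugawara}
Let $x\in A$ and $r>0$. Suppose that $\fk_{x,r}$ acts on a nonzero vector $m$ in
a $K$-linear regular module through $\chi:\fg_{x,r}\rightarrow K$. Then $\chi$ is
nilpotent.
\end{lemma}

\begin{proof}
Consider a product of $e$ homogeneous elements of $\hg$, of total $x$-degree at
least $er$, in which some factor has degree $>r$. We claim that it kills $m$.
Move that factor to the right end, where it kills $m$. Each commutator produced
along the way is a product of $e-1$ homogeneous elements, of total degree at
least $er>(e-1)r$. Such a product again has a factor of degree $>r$, so the claim
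follows by induction on $e$.

Now let $p\in\Sym^d(\fg)^G$ with $d>0$. As $p$ is $T$-invariant, the definition
of $X_{\chi}$ shows that $p(X_{\chi})=0$ unless $n=rd$ is an integer, and that in
this case $p(X_{\chi})=ct^{-n}$ for some $c\in K$.

Each monomial in $S_n$ has at most $d$ factors and total $x$-degree $rd$. By the
claim, it kills $m$ unless it has exactly $d$ factors, all of degree $r$. Such
factors act on $m$ through $\chi$. Summing these terms gives $S_nm=cm$. But
$n>0$ and the module is regular, so $c=0$.
\end{proof}

\section{Generation}\label{s:generation}

\subsection{Reduction step}

\begin{definition}
A module $M$ is \emph{invisible} if it is regular and $\Hom(\Gamma(\sG),M)=0$ for
every D-module $\sG$.
\end{definition}

Here maps are only required to be $k$-linear, even when $M$ is $K$-linear. Lemma
\ref{generation} says that invisible modules are zero.

A twisted D-module on $(\Gr_G)_K$, relative to $K$, is the same thing as a
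D-module on $\Gr_G$ with an action of $K$, and the two have the same global
sections. In particular, suppose that $M$ is invisible. Then $M\otimes\bar{k}$,
which is a direct sum of copies of $M$, is invisible over the ground field
$\bar{k}$. \emph{We may therefore assume, for the rest of this section, that $k$
is algebraically closed.}

\begin{lemma}\label{closure}
\begin{enumerate}
\item A module is invisible if each of its nonzero vectors has nonzero image
under some map to an invisible module. In particular, submodules of invisible
modules are invisible.
\item Let a $k$-algebra $R$ act on the right of an invisible module $M$ by
endomorphisms, and let $V$ be a flat left $R$-module. Then $M\otimes_R V$ is
invisible.
\item If $M$ is $K$-linear and invisible, then $M^g$ is invisible for every
$g\in G(K((t)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition.

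For (2), note that every D-module is the filtered union of its coherent
submodules, so invisibility can be tested on coherent $\sG$. For these,
$\Gamma(\sG)$ is compact. Hence invisible modules are closed under filtered
colimits. By Lazard's theorem, $V$ is a filtered colimit of free $R$-modules of
finite rank, so $M\otimes_R V$ is a filtered colimit of finite direct sums of
copies of $M$.

For (3), the module $M^g$ is regular because $g$ acts trivially on $\fZ$. A map
$\Gamma(\sG)\rightarrow M^g$ extends to a $K$-linear map
$\Gamma(\sG\otimes K)\rightarrow M^g$. Untwisting, we may view this as a map
\[
\Gamma(\sG\otimes K)^{g^{-1}}\rightarrow M.
\]
The source is $\Gamma(\sG')$, where $\sG'$ is the translate of $\sG\otimes K$ by
the automorphism $g$ of $(\Gr_G)_K$. Forgetting its $K$-action, $\sG'$ is a
D-module on $\Gr_G$. So the map is zero.
\end{proof}

Let $\Sigma\subseteq\fa\times\mathbb{R}_{\geq 0}$ be the set of pairs $(x,r)$ for
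which some invisible module contains a nonzero vector killed by $\fk_{x,r+}$. We
will show that $\Sigma$ is empty. The key point is that a module witnessing
$(x,r)\in\Sigma$ can be taken to be a bimodule.

\begin{lemma}\label{bimodule}
Let $(x,r)\in\Sigma$. There are an invisible module $Q$, a right action of
$U_{x,r}$ on $Q$ by endomorphisms, and a nonzero vector $q\in Q$ killed by
$\fk_{x,r+}$, such that $uq=qu$ for all $u\in U_{x,r}$.
\end{lemma}

\begin{proof}
Put $U'=U(\hg)/(\one-1)$ and $\mathbb{V}=U'/U'\fk_{x,r+}$. Maps from $\mathbb{V}$
to a module correspond to $\fk_{x,r+}$-invariant vectors in it. As $\fk_{x,r}$
normalizes $\fk_{x,r+}$, right multiplication defines an action of $U_{x,r}$ on
$\mathbb{V}$ by endomorphisms.

Let $\mathbb{V}'\subseteq\mathbb{V}$ be the intersection of the kernels of all
maps from $\mathbb{V}$ to invisible modules. Every endomorphism of $\mathbb{V}$
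preserves $\mathbb{V}'$, so the right action descends to
$Q=\mathbb{V}/\mathbb{V}'$. This module is invisible by Lemma \ref{closure}(1).
The class $q$ of $1$ is nonzero because $(x,r)\in\Sigma$. Both $uq$ and $qu$ are
the class of any lift of $u$.
\end{proof}

For a two-sided ideal $P\subseteq U_{x,r}$, we put $Q[P]=\{m\in Q\mid mP=0\}$.
This is an invisible module with a right action of $U_{x,r}/P$.

\subsection{Positive depth}

\begin{proposition}\label{positivedepth}
If $(x,r)\in\Sigma$ with $x\in A$ and $r>0$, then $(y,s)\in\Sigma$ for some
$y\in\fa$ and $s<r$.
\end{proposition}

\begin{proof}
Take $Q$ and $q$ from Lemma \ref{bimodule}, and write
$U=U_{x,r}=\Sym(\fg_{x,r})$. The nonzero $U$-module $qU$ has an associated prime
$P$, the annihilator of some $e\in qU$. This vector is killed by $\fk_{x,r+}$.
Since $U$ is commutative, we also have $\xi e=e\xi$ for $\xi\in\fg_{x,r}$.

Let $K$ be the fraction field of $U/P$, and let $\chi:\fg_{x,r}\rightarrow K$ be
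the tautological map. The $K$-linear module
\[
M=Q[P]\underset{U/P}{\otimes}K
\]
is invisible by Lemma \ref{closure}(2). The vector $m=e\otimes 1$ is nonzero
because $e$ has zero annihilator in $U/P$, and $\fk_{x,r}$ acts on it through
$\chi$.

By Lemma \ref{sugawara}, $\chi$ is nilpotent. Lemma \ref{lowerdepth} then gives
$g$, $y$, and $s<r$ such that $\Ad_g(\fk_{y,s+})$ kills $m$. So $m$ is a
$\fk_{y,s+}$-invariant vector in $M^g$, which is invisible by Lemma
\ref{closure}(3).
\end{proof}

\subsection{Depth zero}

\begin{proposition}\label{depthzero}
There is no $x\in A$ with $(x,0)\in\Sigma$.
\end{proposition}

\begin{proof}
Suppose otherwise. Take $Q$ and $q$ from Lemma \ref{bimodule}, and write
$U=U_{x,0}=U(\fl_x)$. The subspace $qU\subseteq Q$ is killed by $\fk_{x,0+}$, and
as a $U$-bimodule it is a quotient of $U$. So under the adjoint action
$[\xi,e]=\xi e-e\xi$, it is a union of finite-dimensional representations of
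$L_x$.

We first find an associated prime. Let $E\subseteq qU$ be a nonzero
finite-dimensional subrepresentation. Its right annihilator
$P=\{u\in U\mid Eu=0\}$ is a proper two-sided ideal, because
\[
e\xi u=\xi eu-[\xi,e]u=0\qquad\text{for $e\in E$, $\xi\in\fl_x$, $u\in P$.}
\]
As $U$ is Noetherian, we can choose $E$ so that $P$ is maximal among these
annihilators. Then $P$ is prime. Indeed, let $J_1,J_2$ be two-sided ideals with
$J_1J_2\subseteq P$ and $J_1\not\subseteq P$. Choose a finite-dimensional
subrepresentation $E_1\subseteq J_1$ with $EE_1\neq 0$. Then $EE_1$ is a
subrepresentation of $qU$ that is killed on the right by $P+J_2$, so
$J_2\subseteq P$ by maximality.

Apply Lemma \ref{genericborel} to $H=L_x$ and $R=U/P$. We obtain a field $K$, an
element $g\in L_x(K)$, an $R\otimes K$-module $V$ that is flat over $R$, and a
nonzero $v\in V$ killed by $\Ad_g(\fn_x)$. The $K$-linear module
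\[
M=Q[P]\underset{R}{\otimes}V
\]
is invisible by Lemma \ref{closure}(2). Consider the $K$-linear map
\[
\varphi:E\otimes K\rightarrow M,\qquad e\mapsto e\otimes v.
\]

This map is nonzero. To see this, let $e_1,\ldots,e_n$ be a basis of $E$. Then
$u\mapsto(e_iu)_i$ is an embedding of right $R$-modules
$R\rightarrow Q[P]^{\oplus n}$. Tensoring with the flat module $V$ gives an
embedding $V\rightarrow M^{\oplus n}$, which sends $v$ to $(\varphi(e_i))_i$.

For $\xi\in\fl_x\otimes K$ and $e\in E$, we have
\[
\xi(e\otimes v)=\varphi([\xi,e])+e\otimes\xi v.
\]
So $\varphi$ commutes with $\Ad_g(\fn_x)$. This Lie algebra acts nilpotently on
$E\otimes K$, and hence kills a nonzero vector $m$ in the image of $\varphi$. The
whole image is killed by $(\fk_{x,0+})_K$, which is stable under $\Ad_g$. By fact
(c) of Section \ref{ss:mp}, it follows that $m$ is killed by $\Ad_g(\Lie(I_0))$.

Thus $M^g$ has a nonzero vector killed by $\Lie(I_0)$. It is invisible by Lemma
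\ref{closure}(3), and this contradicts Corollary \ref{i0vector}.
\end{proof}

\subsection{Proof of Lemma \ref{generation}}

\begin{proof}
Suppose that there is a nonzero invisible module. Then $(0,r)\in\Sigma$ for large
$r$. By \eqref{semicontinuity}, the set $\Sigma$ is closed. Since $A$ is compact,
we can choose $(x,r)\in\Sigma$ with $x\in A$ and with $r$ as small as possible.

By Proposition \ref{depthzero}, we have $r>0$. Proposition \ref{positivedepth}
then gives $(y,s)\in\Sigma$ with $s<r$. By fact (a) of Section \ref{ss:mp} and
Lemma \ref{closure}(3), we may take $y\in A$. This contradicts the choice of $r$.
\end{proof}

\section{Boundedness}\label{s:boundedness}

It remains to prove Lemma \ref{boundedness}. If $\Opreg$ were a smooth affine
variety, a finite resolution of the diagonal would do this. So we approximate
$\Opreg$ by such varieties, as in Section 3 of \cite{FGi0}.

\subsection{Reduction step}

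Write $\fz=k[z_1,z_2,\ldots]$ and $\fz_n=k[z_1,\ldots,z_n]$. Let
$f_n:\Opreg\rightarrow Y_n=\Spec\fz_n$ be the projection. A $\check{G}$-torsor is
finitely presented, so $\pi$ factors through some $Y_{n_0}$. Fix such a
factorization. For $n\geq n_0$ we then have $\pi=\pi_n\circ f_n$, with
$\pi_n:Y_n\rightarrow\mathbb{B}\check{G}$.

All of these morphisms are affine, so their pullback and pushforward functors are
continuous and $\Rep(\check{G})$-linear. Put $\Phi_n=f_n^*f_{n,*}$. The counits
give maps $\Phi_n\rightarrow\Phi_{n+1}\rightarrow\on{id}$.

\begin{lemma}\label{approximation}
The following hold at the level of $\Rep(\check{G})$-linear functors.
\begin{enumerate}
\item $\on{colim}_n\Phi_n\cong\on{id}$.
\item $\pi_*\Phi_n$ is a direct sum of copies of $\pi_*$.
\item $\Phi_n$ is obtained from $\pi^*\pi_*$ by finitely many shifts, cones, and
direct summands.
\end{enumerate}
\end{lemma}

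\begin{proof}
We have $\Phi_n(M)=\fz\otimes_{\fz_n}M$, which gives (1). Since $\fz$ is free
over $\fz_n$, the $\QCoh(Y_n)$-linear functor $f_{n,*}f_n^*$ is a direct sum of
copies of the identity. As $\pi_*\Phi_n=\pi_{n,*}(f_{n,*}f_n^*)f_{n,*}$, this
gives (2).

For (3), let $Z_n=Y_n\times_{\mathbb{B}\check{G}}Y_n$, with projections $p_1$ and
$p_2$. It is a $\check{G}$-torsor over $Y_n\times Y_n$, and hence a smooth affine
variety. Each $\sK\in\QCoh(Z_n)$ defines a $\Rep(\check{G})$-linear endofunctor
$p_{2,*}(\sK\otimes p_1^*(-))$ of $\QCoh(Y_n)$. The structure sheaf of the
diagonal gives the identity, and $\sO_{Z_n}$ gives $\pi_n^*\pi_{n,*}$ by base
change. Like any coherent sheaf on $Z_n$, the structure sheaf of the diagonal has
a finite resolution by summands of free sheaves of finite rank. So the identity
is obtained from $\pi_n^*\pi_{n,*}$ by the stated operations. Composing with
$f_n^*$ on the left and $f_{n,*}$ on the right gives (3).
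\end{proof}

\subsection{Proof of Lemma \ref{boundedness}}

\begin{proof}
Tensor the functors of Lemma \ref{approximation} with $\DGr$ over
$\Rep(\check{G})$. Then $\pi^*$ becomes $\ind$, $\pi_*$ becomes $\Oblv$, and
$\Phi_n$ becomes an endofunctor of $\DHecke$. Given $\sF\in\DHecke^{\geq 0}$, set
$\sF_n=\Phi_n(\sF)$.

By part (1), $\sF=\on{colim}_n\sF_n$. By part (2), $\Oblv(\sF_n)$ is a direct sum
of copies of $\Oblv(\sF)$, so $\sF_n$ is coconnective. By part (3), $\GH(\sF_n)$
is obtained by finitely many shifts, cones, and direct summands from
\[
\GH(\ind\Oblv(\sF))=\Gamma(\Oblv(\sF)).
\]
This object is coconnective by Theorem \ref{gammaexact}. Hence $\GH(\sF_n)$ is
eventually coconnective.
\end{proof}

\end{document}
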